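\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hol}{\mathrm{Hol}^{\,b}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cyc}{\mathop{\mathfrak S}}

\begin{document}

\title[Balanced threefolds with parallel Bismut torsion]{A short proof of the classification of balanced threefolds with parallel Bismut torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhao and Zheng on compact balanced Hermitian threefolds whose Bismut connection has parallel torsion. It uses no classification of Fano threefolds or of Einstein four-manifolds. We also correct the statement in two places: $\PP^3$ must be added to the Fano case, and the Bismut holonomy group of a threefold of middle type can be one-dimensional.
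\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Every Hermitian manifold carries exactly one Hermitian connection with totally skew-symmetric torsion, the Bismut connection. When this torsion is parallel, the metric is called {\em Bismut torsion parallel}, or {\em BTP}. Vaisman metrics are BTP, and so are the Killing metrics of flag manifolds \cite{PZ}. The general theory is developed in \cite{ZZ24}. Throughout the paper, manifolds are connected.

In \cite{ZZ}, Zhao and Zheng described the compact BTP threefolds that are balanced and non-K\"ahler. They sort them by the rank of the tensor $B_{i\bar j}=\sum_{p,q}T^j_{pq}\overline{T^i_{pq}}$, where $T^j_{ik}$ are the components of the Chern torsion in a unitary frame. The difficult case is rank one. There they show that the manifold is $\PP^3$ or a del Pezzo threefold, and then appeal to the classification of Iskovskikh and Fujita and to a table of Betti numbers. Computations in coordinates follow for the remaining candidates.

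Our purpose is to reprove their theorem from the first Bianchi identity and textbook results. To state it, write $\Hol(M)$ for the global Bismut holonomy group. Let $s$ and $\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of the Bismut Ricci form. Put
$$ G_0=U(1)\times U(1)\times 1,\qquad G=G_0\ \cup\ G_0\begin{bmatrix}0&1&0\\1&0&0\\0&0&-1\end{bmatrix}\ \subset\ U(3). $$
The group $G$ is a non-abelian ${\mathbb Z}_2$-extension of $G_0$.

\begin{theorem}\label{main}
Suppose that $(M^3,g,J)$ is compact, balanced, BTP and non-K\"ahler. Then the non-zero eigenvalues of $B$ are all equal to one constant $c>0$. Let $r$ be the rank of $B$.
\begin{enumerate}
\item When $r=3$, the metric is Chern flat and the canonical bundle is holomorphically trivial. Up to scale, the universal cover is $SL(2,\CC)$ with its standard metric.
\item When $r=1$, up to scale $(M,g,J)$ is one of the following, with the metric given by the Killing form:
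$$ \PP(T_{\PP^2})=SU(3)/T^2\quad\text{(the Wallach threefold)},\qquad \PP^3=Sp(2)/(U(1)\times Sp(1)). $$
Both occur.
\item When $r=2$ ({\bf middle type}), $L=\ker B$ is a holomorphic line bundle and $L^{\otimes2}\cong{\mathcal O}_M$. Call $M$ {\bf primary} if $L\cong{\mathcal O}_M$, and {\bf secondary} otherwise.
\begin{enumerate}
\item A secondary threefold has a primary double cover.
\item $M$ is primary if and only if $\Hol(M)$ is abelian. In a suitable frame $\Hol(M)\subseteq G$, and $\Hol(M)\subseteq G_0$ exactly when $M$ is primary. The group $\Hol(M)$ equals $G_0$ in the primary case and $G$ in the secondary case, unless $s$ is constant and $\sigma_2=cs$. In that exceptional case, which occurs, it is one-dimensional.
\item A primary threefold has a {\bf Vaisman companion}: a complex structure $I$ such that $(M,g,I)$ is Vaisman and has the same Bismut connection as $(M,g,J)$.
\end{enumerate}
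\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.1]{ZZ} except two, and those two are false as printed. That theorem lists only the Wallach threefold in (2), and $\PP^3$ is a counterexample (Example \ref{flags}). It also asserts the equalities in (3b) without exception, and a nilmanifold is a counterexample (Example \ref{nil}). The criterion ``primary if and only if abelian'' was deduced in \cite{ZZ} from those equalities. It remains true, and we prove it by a closed geodesic argument.

The main simplification is in the case $r=1$. There $M$ has a K\"ahler--Einstein metric and $c_1(M)=2h$. If $M$ is not $\PP^3$, the isometry group $K$ of this metric preserves $g$, and
$$ h^3+c_3=12,\qquad \dim K\geq h^3+2,\qquad h^3\geq c_3 . $$
The first two relations come from Riemann--Roch, and the third from Bott's residue formula. Together they give $\dim K\geq 8$, which forces $M=SU(3)/T^2$. The rest of the proof also becomes shorter. One instance of the Bianchi identity determines the possible torsion tensors, and the curvature is compared with that of a homogeneous model instead of being computed.

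\begin{remark}\rm
Much of the picture predates \cite{ZZ}. Alexandrov, Friedrich and Schoemann \cite{AFS,Sch} studied parallel torsion in real dimension six through the stabilizer of the torsion form, as we do. They found that in the balanced case non-abelian holonomy leads to $SL(2,\CC)$ or to twistor spaces. Alexandrov \cite{Al} obtained the curvature decomposition of Lemma \ref{KE} and the global twistor description. He deduced the list in (2), including $\PP^3$, from the classification of positive self-dual Einstein four-manifolds by Hitchin \cite{Hi} and Friedrich--Kurke \cite{FK}. One could also reach that list through the classification of contact Fano threefolds \cite{Ye}, recently extended to all dimensions \cite{OAI,Fu}. We use none of these results.

Several ideas are borrowed. The normal form of the torsion is from \cite{ZhouZ}. The K\"ahler--Einstein metric, the relation $h^3+c_3=12$ and the definition of the companion are in \cite{ZZ}. Producing Killing fields by an index formula and then studying their orbits is the strategy of the proof of Hitchin's theorem in \cite[Chapter 13]{Be}. Torus localization on contact Fano manifolds is used in \cite{BWW}. The geodesic argument is Synge's, in the form used by Tsukamoto \cite{Ts}. Our contribution is the short route through the inequality $h^3\geq c_3$, together with the corrected holonomy statement and its proof.
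\end{remark}

In \S\ref{S2} we find the three types of torsion and prove part (1). Part (2) is proved in \S\ref{S3}, and part (3) in \S\ref{S4}.

\section{The torsion of a balanced BTP threefold}\label{S2}

Extend $g=\langle\,,\rangle$ complex bilinearly. Let $\nabla$ be the Bismut connection, $T^b$ its torsion, and $H(x,y,z)=\langle T^b(x,y),z\rangle$. Then $H$ is a real $3$-form of type $(2,1)+(1,2)$, and the Chern torsion is $T(X,Y)=-T^b(X,Y)$ for $X,Y$ of type $(1,0)$. So $T$ and $H$ determine each other. The metric is balanced when $\sum_iT^i_{ik}=0$ for all $k$. The Levi-Civita connection is $D=\nabla-\frac12T^b$, so $D$ and $\nabla$ have the same geodesics. We write $e$ for a unitary frame, $\varphi$ for its dual, and $\varphi_{i\bar j}=\varphi_i\wedge\overline\varphi_j$.

Put $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R(x,y,z,w)=\langle R(x,y)z,w\rangle$. Since $T^b$ is parallel, the first Bianchi identity \cite[III.5]{KN} reads
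\begin{equation}\label{bianchi}
\cyc_{x,y,z}R(x,y,z,w)=\cyc_{x,y,z}\langle T^b(x,y),T^b(z,w)\rangle ,
\end{equation}
where $\mathfrak S$ is the cyclic sum. The right side is a $4$-form, so $R$ minus one third of it is an algebraic curvature tensor. Hence $R$ is symmetric in its two pairs of arguments, and is of type $(1,1)$ in each pair.

We record two more consequences of the definition of torsion. If $S$ is a parallel skew-symmetric endomorphism and $\psi=\langle S\cdot,\cdot\rangle$, then
\begin{equation}\label{dpsi}
d\psi(x,y,z)=\cyc_{x,y,z}\psi(T^b(x,y),z)=-\cyc_{x,y,z}H(x,y,Sz).
\end{equation}
For fields $X,Y,Z$ of type $(1,0)$ we have $\bar\partial_{\overline X}Y=[\overline X,Y]^{1,0}$, and therefore
\begin{equation}\label{dbar}
\langle\nabla_{\overline X}Y-\bar\partial_{\overline X}Y,\overline Z\rangle=H(\overline X,Y,\overline Z)=-\langle\overline{T(Z,X)},Y\rangle .
\end{equation}
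The parallel subbundle $\ker B$ is the orthogonal complement of the image of $T$. So by \eqref{dbar}, {\em $\ker B$ is a holomorphic subbundle, on which $\nabla^{0,1}=\bar\partial$.}

Now let $(M^3,g)$ be as in Theorem \ref{main}. In a unitary frame at a point, write $T(X,Y)=A(X\times Y)$, where $A$ is a $3\times 3$ matrix and $\times$ is the bilinear cross product on $\CC^3$. The balanced condition says that $A$ is symmetric. Changing the frame by $P\in U(3)$ replaces $A$ with $(\det P)P^{-1}A\,{}^tP^{-1}$. In particular, a scalar $P=\rho$ replaces $A$ with $\rho A$. By the Takagi factorization of complex symmetric matrices, we can therefore arrange that
$$ A=\diag(a_1,a_2,a_3),\qquad a_i\geq0, $$
with the $a_i$ in any order we like. Then $B=2A^2$.

Fix such an $A$, and call a unitary frame {\em special} if the torsion has matrix $A$ in it. Parallel transport preserves special frames, so they exist near every point. Two of them differ by an element of
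$$ G_A=\{P\in U(3)\mid PA\,{}^tP=(\det P)A\}. $$
This group preserves the eigenspaces of $B$. In a special frame, $\nabla$ and $R$ take values in the Lie algebra of $G_A$, and
\begin{equation}\label{Tb}
T^b(e_i,e_j)=-\sum_k\epsilon_{ijk}a_ke_k,\qquad T^b(e_i,\overline e_j)=-\sum_k\epsilon_{ijk}(a_ie_k+a_j\overline e_k),
\end{equation}
where $\epsilon_{ijk}$ is the permutation symbol.

\begin{proposition}\label{types}
The non-zero $a_i$ are all equal.
\end{proposition}

\begin{proof}
Otherwise we can order them so that $a_1a_2\neq0$ and $a_3\notin\{a_1,a_2\}$. Every $P\in G_A$ then has block form $\diag(U,\rho)$ with $U\in U(2)$. Taking the determinant of the upper block in $PA\,{}^tP=(\det P)A$ gives $\rho^2=1$. Hence $R(\cdot,\cdot)e_3=0$. Apply \eqref{bianchi} to $(e_i,\overline e_i,e_3,\overline e_3)$ for $i=1,2$. The left side vanishes, and \eqref{Tb} gives
$$ 0=a_1^2+a_3^2-a_2^2,\qquad 0=a_2^2+a_3^2-a_1^2 . $$
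Thus $a_3=0$ and $a_1=a_2$, contrary to the assumption.
\end{proof}

From now on we scale $g$ so that the non-zero $a_i$ equal $1$. Then $c=2$.

\begin{definition}
A {\bf model} is a complete, simply connected, balanced BTP threefold whose holomorphic isometries act transitively on its special frames.
\end{definition}

The Bismut curvature of a model has the same components in all special frames. If $M$ has the same matrix $A$ as the model, these components define a parallel tensor $R_0$ on $M$.

\begin{lemma}\label{compare}
The tensor $W=R-R_0$ takes values in the Lie algebra of $G_A$. Its components $W_{i\bar jk\bar\ell}$ are symmetric in $i,k$ and in $j,\ell$. If $W=0$, the universal cover of $M$ is holomorphically isometric to the model.
\end{lemma}

\begin{proof}
Both $R$ and $R_0$ take values in that Lie algebra and satisfy \eqref{bianchi} with the same right side. So $W$ is an algebraic K\"ahler curvature tensor.

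For the last claim we use Cartan's theorem \cite[VI.7]{KN}. It concerns two simply connected manifolds with complete connections whose torsion and curvature are parallel. It says that a linear isomorphism of tangent spaces matching these tensors is the differential of an affine diffeomorphism. Apply this to a map that matches two special frames. The resulting diffeomorphism preserves $g$ and $J$, because they are parallel.
\end{proof}

\begin{example}[The group $SL(2,\CC)$]\label{SL}
Take a basis of $\mathfrak{su}(2)\subset\mathfrak{sl}(2,\CC)$ with $[e_i,e_j]=-\sum_k\epsilon_{ijk}e_k$, and regard it as a left-invariant holomorphic frame. Up to scale, the {\em standard metric} is the one that makes this frame unitary. The frame is parallel for the Chern connection, so the metric is Chern flat and $A$ is the identity matrix. By \eqref{dbar} and compatibility with the metric,
$$ \nabla e_j=-\sum_{i,k}\epsilon_{ijk}(\varphi_i+\overline\varphi_i)e_k . $$
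This connection matrix lies in $\mathfrak{so}(3)$. On the other hand, $P\,{}^tP=(\det P)\,\mathrm{Id}$ forces $\det P=1$, so $G_A=SO(3)$. Hence the torsion is parallel. Left translations and conjugations by $SU(2)$ act transitively on special frames, so this is a model.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (1)}]
Compare $M$ with Example \ref{SL}. Since $G_A=SO(3)$, the array $W_{i\bar jk\bar\ell}$ is skew-symmetric in $k,\ell$. It is also symmetric in $i,k$, so it vanishes. By Lemma \ref{compare} the universal cover is $SL(2,\CC)$ with the standard metric, which is Chern flat.

The form $\varphi_1\wedge\varphi_2\wedge\varphi_3$ does not depend on the special frame, so it is defined on all of $M$. It lifts to the left-invariant holomorphic volume form of $SL(2,\CC)$, and so it trivializes the canonical bundle.
\end{proof}

\section{The Fano case}\label{S3}

Let $r=1$ and $A=\diag(1,0,0)$. Then
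$$ G_A=\{\diag(\det U,U)\mid U\in U(2)\}\cong U(2). $$
The holomorphic tangent bundle has the parallel splitting $T_M=F\oplus E$, where $F=\CC e_1$ and $E=\ker B$. As smooth bundles, $F\cong\det E$. We know that $E$ is holomorphic, and we give $F$ the holomorphic structure of $T_M/E$.

\subsection{Two homogeneous examples}

\begin{example}\label{flags}
Consider $\PP(T_{\PP^2})=SU(3)/T^2$ and $\PP^3=Sp(2)/(U(1)\times Sp(1))$. In both cases the holomorphic tangent space at the base point is a sum of three root spaces,
$$ \mathfrak m^{1,0}=\mathfrak g_{\alpha+\beta}\oplus\mathfrak g_\alpha\oplus\mathfrak g_\beta . $$
For $SU(3)$, $\alpha$ and $\beta$ are the simple roots. For $Sp(2)$, they are $\varepsilon_1\pm\varepsilon_2$.

The canonical connection of a reductive homogeneous space makes every invariant tensor parallel, and its torsion is $-[x,y]_{\mathfrak m}$ \cite[X.2]{KN}. For the Killing metric this torsion is totally skew-symmetric. So the canonical connection is the Bismut connection, and the metric is BTP (cf.\ \cite{PZ}). The only non-zero bracket in $\mathfrak m^{1,0}$ is $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$. After scaling, $A=\diag(1,0,0)$. Thus both threefolds are balanced and non-K\"ahler, with $r=1$ and $F=\mathfrak g_{\alpha+\beta}$.

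The group $U(1)\times Sp(1)$ acts on $E$ through the whole of $U(2)$. Hence $\PP^3$ is a model.
\end{example}

\begin{remark}\rm
In \cite[\S3]{ZZ}, $\PP^3$ is discarded on the ground that a contact form cannot have constant Fubini--Study norm. But $Z_0dZ_1-Z_1dZ_0+Z_2dZ_3-Z_3dZ_2$ is $Sp(2)$-invariant, so its norm is constant. The computation there has $\sum\ell_k\overline z_k$ in place of $\sum\ell_kz_k$.
\end{remark}

\subsection{The K\"ahler--Einstein metric}

Let $W=R-R_0$, where the model is $\PP^3$, and put $\tilde g=2g|_F+g|_E$.

\begin{lemma}\label{KE}
The tensor $W$ is a K\"ahler curvature tensor on $E$, extended by zero, and $W(x,y)\in\mathfrak{su}(E)$ for all real $x,y$. The metric $\tilde g$ is K\"ahler. Its curvature, as an endomorphism-valued $2$-form, is
\begin{equation}\label{Rtilde}
\tilde R=\tilde R_0+W,
\end{equation}
where $\tilde R_0$ is the tensor of a fixed positive constant holomorphic sectional curvature built from $\tilde g$ and $J$. In particular, $\tilde g$ is Einstein with positive Ricci curvature.
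\end{lemma}

\begin{proof}
Since $W(x,y)$ preserves $F$ and $E$, the component $W_{i\bar jk\bar\ell}$ vanishes when exactly one of $k,\ell$ equals $1$. By the K\"ahler symmetries, it vanishes whenever some but not all of its indices equal $1$. The form of $G_A$ gives $W_{i\bar j1\bar1}=W_{i\bar j2\bar2}+W_{i\bar j3\bar3}$. Taking $i=j=1$, we get $W_{1\bar11\bar1}=0$. Then both sides vanish for all $i,j$, which is the first claim.

Let $\psi$ be the K\"ahler form of $t\,g|_F+g|_E$, where $t>0$ is constant. By \eqref{dpsi} and \eqref{Tb}, the only possibly non-zero components of $d\psi$ are $d\psi(e_2,e_3,\overline e_1)=\sqrt{-1}(2-t)$ and its conjugate. So this metric is K\"ahler exactly when $t=2$. On $\PP^3$, every $Sp(2)$-invariant metric is a multiple of one of these. Hence on $\PP^3$ the metric $\tilde g$ is a multiple of the Fubini--Study metric.

Let $\nabla+Q$ be the Levi-Civita connection of $\tilde g$. Since $\nabla\tilde g=0$, Koszul's formula expresses $Q$ algebraically in terms of $\tilde g$ and $T^b$. So $Q$ is parallel, and
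$$ \tilde R(x,y)-R(x,y)=[Q_x,Q_y]+Q_{T^b(x,y)} $$
has the same components in special frames on $M$ as on $\PP^3$. This proves \eqref{Rtilde}. The term $W$ is trace-free, so it does not contribute to the Ricci form.
\end{proof}

Thus $M$ is Fano, and it is simply connected \cite{Ko}. Let $K$ be the identity component of the group of holomorphic isometries of $\tilde g$. It is a compact Lie group.

\begin{lemma}\label{isotropy}
Suppose that $W\neq0$ at a point $p$. Then $K$ preserves $g$, and the isotropy group $K_p$ has dimension at most $2$.
\end{lemma}

\begin{proof}
By \eqref{Rtilde}, $K$ preserves $W$. Non-zero elements of $\mathfrak{su}(2)$ are invertible. So wherever $W\neq0$, the common kernel of the maps $W(x,y)$ is $F$. Each element of $K$ therefore preserves $E=F^\perp$ over a non-empty open set. Since $E$ is holomorphic, it preserves $E$ everywhere. Hence $K$ preserves $g$, and $K_p$ embeds in $G_A\cong U(2)$.

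If $\dim K_p\geq3$, then $K_p$ contains $SU(2)$, which is transitive on the unit sphere of $E_p$. Then $W_p$ has constant holomorphic sectional curvature on $E_p$. Being trace-free, it vanishes, a contradiction.
\end{proof}

\subsection{Counting symmetries}

Write $c_i=c_i(M)$ and $h=c_1(F)=c_1(E)$. From $T_M=F\oplus E$ we get
$$ c_1=2h,\qquad c_2=c_2(E)+h^2,\qquad c_3=h\,c_2(E). $$
So $F$ is ample. We regard $h^3>0$ and the Euler number $c_3$ as integers.

\begin{lemma}\label{RR}
We have $h^3+c_3=12$ and $\dim K\geq h^3+2\geq4$.
\end{lemma}

\begin{proof}
By Kodaira vanishing, ${\mathcal O}_M$ and $F$ have no higher cohomology. Riemann--Roch for ${\mathcal O}_M$ gives $c_1c_2=24$, that is, $12=hc_2=h^3+c_3$. Since $b_3(M)$ is even, so are $c_3$ and $h^3$. Thus $h^3\geq2$. Riemann--Roch for $F$ gives
$$ \dim H^0(F)=\frac{h^3}{6}+\frac{h^2c_1}{4}+\frac{h(c_1^2+c_2)}{12}+1=h^3+2 . $$

By \eqref{Tb}, $[e_2,e_3]\equiv e_1$ modulo $E$. So the Lie bracket induces a non-degenerate pairing $E\times E\to F$. Consequently, a local holomorphic section of $F$ has a unique lift to a holomorphic vector field $X$ with $[X,E]\subseteq E$: take any lift and correct it by a section of $E$. By uniqueness the local lifts glue, and $H^0(F)$ injects into $H^0(T_M)$.

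Finally, Matsushima's theorem \cite{Ma} says that on a compact K\"ahler--Einstein manifold with positive Ricci curvature, $H^0(T_M)$ is the complexification of the Lie algebra of $K$.
\end{proof}

We recall Bott's residue formula \cite{Bo}. Let a torus act holomorphically on a compact complex manifold $N^n$ with isolated fixed points, and let the action lift to a holomorphic line bundle $F$. Then
$$ \int_Nc_1(F)^n=\sum_{q\text{ fixed}}\frac{(\text{weight of }F_q)^n}{\text{product of the weights of }T_qN}, $$
where the weights are linear forms on the Lie algebra of the torus. Also, the number of fixed points is the Euler number of $N$.

\begin{lemma}\label{key}
If a two-dimensional torus ${\mathbb T}$ acts effectively on $(M,g)$ by holomorphic isometries, then $h^3\geq c_3$.
\end{lemma}

\begin{proof}
At a fixed point $q$, the torus embeds in $G_A\cong U(2)$. So its weights $\alpha,\beta$ on $E_q$ are linearly independent, and its weight on $F_q$ is $\alpha+\beta$. Hence the fixed points are isolated, there are $c_3$ of them, and
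\begin{equation}\label{bott}
h^3=\sum_q\frac{(\alpha+\beta)^3}{\alpha\beta(\alpha+\beta)}=\sum_q\Big(\frac{\alpha+\beta}{\alpha}+\frac{\alpha+\beta}{\beta}\Big).
\end{equation}
The right side has $2c_3$ terms, one for each weight line in each $E_q$.

Take such a line, say of weight $\alpha$, and let the circle ${\mathbb S}\subset{\mathbb T}$ be the identity component of the kernel of $\alpha$. The component of the fixed set of ${\mathbb S}$ through $q$ is a smooth compact ${\mathbb T}$-invariant complex curve $C$, tangent to the given line. The weight of ${\mathbb S}$ on $F$ is non-zero at $q$, hence all along $C$. So $C$ is everywhere tangent to $E$. At any ${\mathbb T}$-fixed point $q'\in C$, the tangent line of $C$ is therefore a weight line in $E_{q'}$, and it determines the same circle and the same curve.

Group the terms of \eqref{bott} according to their curves. The number of terms belonging to $C$ is the Euler number of $C$, which is at most $2$. So there are at least $c_3$ curves. By Bott's formula on $C$, these terms add up to $\deg F|_C\geq1$. Hence $h^3\geq c_3$.
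\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (2)}]
If $W\equiv0$, then $M$ is the model $\PP^3$ by Lemma \ref{compare}.

Suppose that $W\neq0$ at some point $p$. By Lemma \ref{isotropy}, $K$ preserves $g$. A compact Lie group of dimension at least $4$ contains a two-dimensional torus. So Lemmas \ref{RR} and \ref{key} give $h^3\geq6$ and $\dim K\geq8$. Since $\dim K_p\leq2$, the orbit of $p$ is open as well as closed. Thus $M=K/K_p$, with $\dim K=8$ and $\dim K_p=2$.

As $M$ is simply connected, $K_p$ is connected, and hence is a torus. Its weights $\alpha,\beta,\alpha+\beta$ on the holomorphic tangent space are non-zero, as in Lemma \ref{key}. So it is a maximal torus, and the roots of $K$ are $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$. The Lie algebra of $K$ is therefore $\mathfrak{su}(3)$. This identifies $M$, with its complex structure and its splitting $F\oplus E$, with the flag threefold of Example \ref{flags}.

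By Lemma \ref{KE}, both $g$ and the Killing metric become invariant K\"ahler--Einstein metrics when doubled on $F$. Invariant volume forms are proportional, so these two metrics have the same Ricci form, and are themselves proportional. Hence $g$ is a multiple of the Killing metric.
\end{proof}

\section{Threefolds of middle type}\label{S4}

\subsection{Admissible frames}

Let $r=2$ and $A=\diag(1,1,0)$, so that $L=\CC e_3$. In a special frame, $T(\cdot,e_3)$ acts on $L^\perp$ as a rotation by a right angle. Multiply $e_3$ by $\sqrt{-1}$ and pass to a unitary eigenbasis of $L^\perp$. We obtain a frame with
$$ T(e_1,e_3)=e_1,\qquad T(e_2,e_3)=-e_2,\qquad T(e_1,e_2)=0 . $$
Following \cite{ZZ}, we call such unitary frames {\em admissible}. The eigenvalues of $T(\cdot,e_3)$ on $L^\perp$ determine $e_3$ up to sign, and changing the sign interchanges the two eigenlines. So the changes of admissible frame form exactly the group $G$. In particular, $\Hol(M)\subseteq G$ and $\nabla e_3=0$.

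In an admissible frame,
\begin{equation}\label{H}
H=(\varphi_{1\bar1}-\varphi_{2\bar2})\wedge(\varphi_3-\overline\varphi_3).
\end{equation}
Therefore
\begin{equation}\label{Tmid}
T^b(e_1,\overline e_1)=-T^b(e_2,\overline e_2)=\overline e_3-e_3,\qquad T^b(e_1,e_2)=T^b(e_1,\overline e_2)=0 .
\end{equation}
The curvature takes values in the Lie algebra of $G_0$. By pair symmetry, only the components $R_{i\bar ik\bar k}$ with $i,k\leq2$ can be non-zero. Applying \eqref{bianchi} to $(e_1,\overline e_1,e_2,\overline e_2)$ gives $R_{1\bar12\bar2}=2$. So the whole curvature is given by
\begin{equation}\label{Rmid}
R(e_1,\overline e_1)=\diag(\kappa_1,2,0),\qquad R(e_2,\overline e_2)=\diag(2,\kappa_2,0),
\end{equation}
for real functions $\kappa_1,\kappa_2$ of the frame. The Ricci form has eigenvalues $\kappa_1+2$, $\kappa_2+2$ and $0$. Hence
\begin{equation}\label{ssigma}
s=\kappa_1+\kappa_2+4,\qquad \sigma_2-2s=\kappa_1\kappa_2-4 .
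\end{equation}

\subsection{The double cover and the companion}

\begin{proposition}\label{cover}
The bundle $L$ is holomorphic and $L^{\otimes2}\cong{\mathcal O}_M$. The following are equivalent: $M$ is primary; $e_3$ can be chosen globally; $\Hol(M)\subseteq G_0$. A secondary threefold has a primary double cover.
\end{proposition}

\begin{proof}
By \eqref{dbar}, $L$ is holomorphic, and its local parallel section $e_3$ is holomorphic. So $e_3\otimes e_3$ trivializes $L^{\otimes2}$. The last two conditions are equivalent because $e_3$ is parallel, and they imply the first.

Conversely, let $L$ have a nowhere vanishing holomorphic section, written locally as $fe_3$. Then $f^2$ is a global holomorphic function, hence constant. So a constant multiple of the section is a global choice of $e_3$.

Finally, the vectors $\pm e_3$ form a double cover of $M$ on which $e_3$ is global. This cover is connected when $M$ is secondary.
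\end{proof}

\begin{proposition}\label{companion}
A primary threefold has a Vaisman companion.
\end{proposition}

\begin{proof}
Fix a global $e_3$. The lines $\CC e_1$ and $\CC e_2$ are then global and parallel. Let $I=J$ on $\CC e_1\oplus\CC e_3$ and $I=-J$ on $\CC e_2$. This is an orthogonal almost complex structure with $\nabla I=0$.

The forms $\varphi_{1\bar1}$ and $\varphi_{2\bar2}$ have type $(1,1)$ for $I$. So by \eqref{H}, $H$ has no $(3,0)$-part for $I$. If $X,Y$ have type $(1,0)$ for $I$, then so does $T^b(X,Y)$, and hence so does $[X,Y]=\nabla_XY-\nabla_YX-T^b(X,Y)$. Thus $I$ is integrable. By uniqueness, $\nabla$ is the Bismut connection of $(g,I)$.

The K\"ahler form of $I$ is $\omega_I=\sqrt{-1}(\varphi_{1\bar1}-\varphi_{2\bar2}+\varphi_{3\bar3})$. Put $\vartheta=\varphi_3+\overline\varphi_3$. By \eqref{dpsi} and \eqref{H},
$$ d\omega_I=-\sqrt{-1}(\varphi_{1\bar1}-\varphi_{2\bar2})\wedge\vartheta=-\vartheta\wedge\omega_I . $$
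The vector field $e_3+\overline e_3$ dual to $\vartheta$ is $\nabla$-parallel and lies in the kernel of $H$. So $D\vartheta=0$, which is the Vaisman condition.
\end{proof}

\subsection{The holonomy group}

\begin{lemma}\label{synge}
If $s>0$ everywhere, then $M$ is primary.
\end{lemma}

\begin{proof}
Otherwise there is a free homotopy class of loops along which parallel transport reverses $e_3$. A shortest loop in this class is a non-constant closed geodesic, for $D$ and for $\nabla$. Its velocity $v=X+\overline X$ is fixed by the Bismut holonomy of the loop, which lies in $G\setminus G_0$. So $X$ has no $e_3$-component, and its other two components have equal modulus. After rescaling the parameter, we may assume that $X=e_1+e_2$ in a parallel admissible frame along the geodesic.

By \eqref{Tmid}, $T^b(v,Jv)=-2\sqrt{-1}\,T^b(X,\overline X)=0$. So the periodic normal field $Jv$, which is $\nabla$-parallel, is also $D$-parallel. The relation $D=\nabla-\frac12T^b$ gives $R^D(x,y,y,x)=R(x,y,y,x)+\frac14|T^b(x,y)|^2$ for the Riemannian curvature $R^D$. Hence, by \eqref{Rmid} and \eqref{ssigma},
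$$ R^D(v,Jv,Jv,v)=4R(X,\overline X,X,\overline X)=4s>0 . $$
The second variation of length in the direction $Jv$ is therefore negative. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (3)}]
By Propositions \ref{cover} and \ref{companion}, only part (b) needs further argument. By the Ambrose--Singer holonomy theorem \cite[II.8]{KN} and \eqref{Rmid}, the holonomy algebra is spanned by the matrices
\begin{equation}\label{span}
\sqrt{-1}\,\diag(\kappa_1,2,0),\qquad \sqrt{-1}\,\diag(2,\kappa_2,0),
\end{equation}
taken over all parallel translates of one admissible frame.

If $M$ is primary, then $\Hol(M)\subseteq G_0$ is abelian. Suppose that $M$ is secondary and $\Hol(M)$ is abelian. Then some element of $G\setminus G_0$ commutes with the matrices \eqref{span}. Conjugation by this element interchanges their first two entries, so $\kappa_1=\kappa_2=2$ everywhere. Then $s=8$, contradicting Lemma \ref{synge}.

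The span of \eqref{span} is never zero. It is one-dimensional exactly when $\kappa_1,\kappa_2$ are constant under parallel transport and $\kappa_1\kappa_2=4$. By \eqref{ssigma} and continuity, this says that $s$ is constant and $\sigma_2=2s=cs$. This condition is invariant under scaling, and Example \ref{nil} below satisfies it. In every other case $\Hol(M)\supseteq G_0$. Proposition \ref{cover} then gives $\Hol(M)=G_0$ if $M$ is primary, and $\Hol(M)=G$ if $M$ is secondary.
\end{proof}

\begin{example}[A nilmanifold with holonomy $U(1)$]\label{nil}
As in \cite[\S5.2]{ZZ}, consider the nilpotent Lie group with a left-invariant unitary coframe satisfying
$$ d\varphi_1=d\varphi_2=0,\qquad d\varphi_3=\varphi_{2\bar2}-\varphi_{1\bar1}. $$
The structure constants are rational, so there is a compact quotient $M$ to which the coframe descends. Put $\theta=\varphi_3-\overline\varphi_3$, and define a Hermitian connection by
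$$ \nabla e_1=\theta\,e_1,\qquad \nabla e_2=-\theta\,e_2,\qquad \nabla e_3=0 . $$
Its torsion forms are $\theta\wedge\varphi_1$, $-\theta\wedge\varphi_2$ and $d\varphi_3$. These are the contractions of \eqref{H} with $\overline e_1,\overline e_2,\overline e_3$, and \eqref{H} is parallel. So $\nabla$ is the Bismut connection, and $M$ is a primary balanced BTP threefold of middle type. Here $\kappa_1=\kappa_2=-2$ and $s=\sigma_2=0$. The connection matrix shows that
$$ \Hol(M)=\{\diag(\rho,\overline\rho,1)\mid|\rho|=1\}\neq G_0 . $$
\end{example}

\begin{thebibliography}{99}

\bibitem{Al} B. Alexandrov, \emph{$Sp(n)U(1)$-connections with parallel totally skew-symmetric torsion}, J. Geom. Phys. \textbf{57} (2006); arXiv:math/0311248.

\bibitem{AFS} B. Alexandrov, Th. Friedrich and N. Schoemann, \emph{Almost Hermitian 6-manifolds revisited}, J. Geom. Phys. \textbf{53} (2005), 1--30.

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

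\bibitem{Bo} R. Bott, \emph{A residue formula for holomorphic vector-fields}, J. Differential Geom. \textbf{1} (1967), 311--330.

\bibitem{BWW} J. Buczy\'nski and J. A. Wi\'sniewski, with an appendix by A. Weber, \emph{Algebraic torus actions on contact manifolds}, arXiv:1802.05002.

\bibitem{FK} Th. Friedrich and H. Kurke, \emph{Compact four-dimensional self-dual Einstein manifolds with positive scalar curvature}, Math. Nachr. \textbf{106} (1982), 271--299.

\bibitem{Fu} B. Fu, \emph{The classification of Fano contact manifolds revisited}, arXiv:2611.01423.

\bibitem{Hi} N. J. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. \textbf{43} (1981), 133--150.

\bibitem{Ko} S. Kobayashi, \emph{On compact K\"ahler manifolds with positive definite Ricci tensor}, Ann. of Math. \textbf{74} (1961), 570--574.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vols. I and II, Interscience, 1963 and 1969.

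\bibitem{Ma} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne}, Nagoya Math. J. \textbf{11} (1957), 145--150.

\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{PZ} F. Podest\`a and F. Zheng, \emph{A note on compact homogeneous manifolds with Bismut parallel torsion}, arXiv:2310.14002.

\bibitem{Sch} N. Schoemann, \emph{Almost Hermitian structures with parallel torsion}, J. Geom. Phys. \textbf{57} (2007); arXiv:math/0703193.

\bibitem{Ts} Y. Tsukamoto, \emph{On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. \textbf{33} (1957), 333--335.

\bibitem{Ye} Y.-G. Ye, \emph{Extremal rays and null geodesics on a complex conformal manifold}, Internat. J. Math. \textbf{5} (1994), 141--168.

\bibitem{ZZ24} Q. Zhao and F. Zheng, \emph{Curvature characterization of Hermitian manifolds with Bismut parallel torsion}, arXiv:2407.10497.

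\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{On balanced Hermitian threefolds with parallel Bismut torsion}, arXiv:2506.15141.

\bibitem{ZhouZ} W. Zhou and F. Zheng, \emph{Hermitian threefolds with vanishing real bisectional curvature} (in Chinese), Sci. Sin. Math. \textbf{52} (2022).

\end{thebibliography}

\end{document}
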